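\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,algorithm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\zo}{\{0,1\}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Inf}{\mathrm{Inf}}
\newcommand{\TInf}{\mathbf{I}}
\newcommand{\opt}{\mathrm{opt}}
\newcommand{\bias}{\mathrm{bias}}
\newcommand{\error}{\mathrm{error}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\Tribes}{\mathrm{Tribes}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\Test}{\textnormal{\textsc{Test}}}
\newcommand{\Main}{\textnormal{\textsc{Flow-Query}}}

\title{The Cost of Missing Price Tags:\\ Tight Influence Bounds for Unpriced Information}
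\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Nadimpalli, Qiao, and Rubinfeld (2025) studied the evaluation of a Boolean function $f$ on a uniformly random input whose $n$ bits have hidden prices. They gave an $O(\eps)$-error strategy with competitive ratio $O(\TInf[f]\,\eps^{-3}\log n\cdot\log(\eps^{-1}\log\opt_\eps))$. Here $\TInf[f]$ is the total influence, and $\opt_\eps$ is the expected cost of the best $\eps$-error strategy that knows the prices.

We remove the dependence on $n$ and on $\opt_\eps$, and we find the optimal exponent of $1/\eps$. For every non-integer $K>1$, error $K\eps$ is achievable with ratio $O_K(\TInf[f]/\eps^{1+1/\lfloor K\rfloor})$, and no smaller exponent works for all $f$. For a target error $\delta\ge6\eps$, the best ratio linear in the influence is $\TInf[f]/\delta^{1+\Theta(\eps/\delta)}$, up to constant factors. In particular, ratio $O(\TInf[f]/\delta)$ is attainable exactly when $\eps=O(\delta/\log(1/\delta))$. Our strategy pays for each variable at a rate equal to its current influence.
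\end{abstract}

\section{Introduction}

Someone who gathers information at unknown prices has two decisions to make. The first is where to put the next unit of effort. The second, if occasional mistakes are acceptable, is when to abandon a case and guess. Giving up is justified when the case at hand is unusually expensive, but finding out what is usual also costs money. This paper measures the overhead caused by each decision.

\paragraph{Background: Priced and Unpriced Information.}
In the model of Charikar et al.~\cite{CFG}, an algorithm evaluates a known function $f:\zo^n\to\zo$ by buying input bits at posted prices. For uniformly random inputs, Blanc, Lange, and Tan~\cite{BLT} gave an efficient $O(\eps)$-error strategy within a factor $\TInf[f]/\eps^2$ of the best $\eps$-error strategy. Nadimpalli, Qiao, and Rubinfeld~\cite{NQR} introduced the \emph{online} version, in which prices are hidden and a bit appears once enough has been invested in it. Their main theorem loses a further factor of $\eps^{-1}\log n$, as well as a factor that grows with the optimal cost.

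\paragraph{This Work: The Optimal Influence Bound.}
The cleanest guarantee one might hope for has none of these losses:
\begin{center}
Can an online strategy achieve error $O(\eps)$ with competitive ratio $O(\TInf[f]/\eps)$?
\end{center}
We show that ratio $O(\TInf[f]/\eps^{1+a})$ is achievable for every constant $a>0$, and that $a=0$ is impossible. We also determine how $a$ trades off against the constant in the error.

\subsection{Our Results}

Table~\ref{tab} compares our bounds with the previous ones.

\begin{table}[t]
\centering
\renewcommand{\arraystretch}{1.7}
\begin{tabular}{@{}lllll@{}}
\toprule
& Error & Benchmark & Upper bound & Lower bound\\
\midrule
\cite{NQR} & $O(\eps)$ & $\opt_\eps$ & $O\big(\frac{\TInf[f]\log n}{\eps^3}\log\frac{\log\opt_\eps}{\eps}\big)$ & $\Omega(\log n)$\\
\midrule
This work & $K\eps$ & $\opt_\eps$ & $O_K\big(\TInf[f]/\eps^{1+1/\lfloor K\rfloor}\big)$ & $\widetilde\Omega_K\big(\TInf[f]/\eps^{1+1/\lfloor K\rfloor}\big)$\\
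& $\delta\ge 6\eps$ & $\opt_\eps$ & $O\big(\TInf[f]/\delta^{1+12\eps/\delta}\big)$ & $\Omega\big(\TInf[f]/\delta^{1+\eps/(8\delta)}\big)$\\
& $\delta$ & $\opt_0$ & $\TInf[f]/\delta$ & $\Omega(\TInf[f]/\delta)$\\
\bottomrule
\end{tabular}
\caption{Online competitive ratios. Upper bounds hold for all $f$, and lower bounds for suitable $f$. Here $K>1$ is not an integer, and $\widetilde\Omega$ hides one factor of $\log(1/\eps)$.}
\label{tab}
\end{table}

\subsubsection{Problem Setup}

The input $x\in\zo^n$ is uniform, and the cost vector $c\in\mathbb R_{\ge0}^n$ is fixed and unknown. The algorithm invests in steps of size $\beta$ and sees $x_i$ when its investment in that variable reaches $c_i$. We write $\opt_\eps$ for the least expected cost of an $\eps$-error algorithm that knows $c$. This is the strongest benchmark of~\cite{NQR}, denoted there by $\opt^{\mathrm{avg}}_\eps$. The \emph{influence} of variable $i$ is $\Inf_i[f]=\Pr[f(x)\ne f(x^{\oplus i})]$, where $x^{\oplus i}$ is $x$ with bit $i$ flipped, and $\TInf[f]=\sum_i\Inf_i[f]$.

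As in~\cite{NQR}, our upper bounds carry an additive rounding term $O(\beta n)$. Our lower bounds allow any additive term that is independent of $c$.

\subsubsection{Limits of Online Strategies}

We begin with what cannot be done. Part~(c) below answers the question above in the negative.

\begin{theorem}\label{thm:lower}
In each of the following cases there is a nonconstant monotone function $f$ on which every online algorithm with the stated error has the stated competitive ratio.
\begin{enumerate}
\item[(a)] For $\delta\in(0,1/8]$, error $\delta$ requires ratio $\Omega(\TInf[f]/\delta)$ against $\opt_0$. One may take $\TInf[f]=\Theta(w\delta)$ for any integer $w\ge\log(1/\delta)$.
\item[(b)] For $\delta\in(0,1/8]$ and $0\le\eps\le\delta/6$, error $\delta$ requires ratio $\Omega(\TInf[f]/\delta^{1+\eps/(8\delta)})$ against $\opt_\eps$.
\item[(c)] For fixed $K>1$ and every sufficiently small power of two $\eps$, error $K\eps$ requires ratio
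\[
\Omega_K\left(\frac{\TInf[f]}{\eps^{1+1/\lfloor K\rfloor}\log(1/\eps)}\right)\quad\text{against }\opt_\eps .
\]
\end{enumerate}
\end{theorem}

\subsubsection{Online Query Algorithms}

Against the zero-error benchmark, a simple deterministic strategy is optimal up to a constant.

\begin{theorem}\label{thm:warmup}
For every $f$ and $\delta>0$ there is a deterministic $\delta$-error online algorithm with expected cost at most $\beta n+\opt_0\cdot\TInf[f]/\delta$.
\end{theorem}

This strengthens two results of~\cite{NQR}. One is a ratio of $O(\TInf[f]\log n/\delta)$ against the \emph{worst-case} zero-error cost. The other is a ratio of $d/\delta$ for decision trees of average depth $d$, which always satisfy $\TInf[f]\le d$.

\paragraph{The Main Result.}
Against $\opt_\eps$, we match the remaining parts of Theorem~\ref{thm:lower}.

\begin{theorem}[Special cases of Theorem~\ref{thm:formal}]\label{thm:main}
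Let $f:\zo^n\to\zo$.
\begin{enumerate}
\item[(a)] For every non-integer $K>1$ and every $\eps\in(0,1/2]$, there is a $K\eps$-error online algorithm with expected cost
\[
O(\beta n)+\opt_\eps\cdot O_K\left(\frac{\TInf[f]}{\eps^{1+1/\lfloor K\rfloor}}\right).
\]
\item[(b)] For every $\delta\in(0,1/2]$ and $0\le\eps\le\delta/6$, there is a $\delta$-error online algorithm with expected cost
\[
O(\beta n)+\opt_\eps\cdot O\left(\frac{\TInf[f]}{\delta^{1+12\eps/\delta}}\right).
\]
\end{enumerate}
\end{theorem}

For example, error $1.01\eps$ is achievable with ratio $O(\TInf[f]/\eps^2)$, and error $2.01\eps$ with ratio $O(\TInf[f]/\eps^{3/2})$. The algorithm needs no information about $\opt_\eps$, and we do not need the assumption $\opt_\eps=\Omega(1)$ made in~\cite{NQR}. Like the algorithm of~\cite{NQR}, it is efficient provided that means and influences of restrictions of $f$ can be computed (Remark~\ref{rem:time}).

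\paragraph{Beyond Total Influence.}
The same method improves the bound for functions of very large influence, at the price of computational efficiency.

\begin{theorem}\label{thm:sqrt}
If running time is unrestricted, Theorems~\ref{thm:warmup} and~\ref{thm:main} hold with $\min\{\TInf[f],\sqrt n\}$ in place of $\TInf[f]$.
\end{theorem}

\subsection{Related Work}

\paragraph{Query Strategies.}
The closest work is~\cite{NQR}, and we know of no later improvement to its bounds. We take three ideas from it: simulating a strategy on self-chosen inputs at the true prices, combining such tests with a geometric search for the right budget, and using Tribes with random costs for lower bounds. The use of the OSSS inequality~\cite{OSSS,JZ} for priced queries is due to~\cite{BLT}. Harada, Kawase, and Sumita~\cite{HKS} study a complementary kind of uncertainty, with known costs and an unknown input distribution.

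\paragraph{Primal--Dual Algorithms and Revealment.}
Paying down all costs at once until one of them is covered is the primal--dual method for covering problems~\cite{BE}. Deshpande, Hellerstein, and Kletenik~\cite{DHK} brought it to function evaluation with their Adaptive Dual Greedy algorithm. Our investment rule has that form, with influences in place of marginal utilities and the OSSS inequality as the covering constraint. It suits the online model because it never uses a price before paying it. Theorem~\ref{thm:sqrt} uses a dual form of the revealment lower bound of Benjamini, Schramm, and Wilson~\cite{BSW}.

\subsection{Discussion}

Our exponents are optimal among guarantees of the form $\TInf[f]\cdot\phi(\eps,\delta)$ that hold for all $f$. Three finer questions remain open.
\begin{itemize}
\item \textbf{Large influence.} The functions in Theorem~\ref{thm:lower}(b,c) have total influence $O(\delta\log(1/\eps))$, where $\delta$ is the allowed error. For functions of large influence we prove only the lower bound $\Omega(\TInf[f]/\delta)$. Thus ratio $O((1+\TInf[f])/\eps)$ with error $O(\eps)$ is not ruled out.
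\item \textbf{Integer $K$.} For an integer $K\ge2$, our results place the optimal exponent between $1+1/K$ and $1+1/(K-1)$.
\item \textbf{Dependence on $n$.} At small constant error, the worst-case ratio against $\opt_0$ lies between $\Omega(\log n)$ and $O(\sqrt n)$.
\end{itemize}

\subsection{Organization}

Section~\ref{sec:overview} explains the ideas, and Section~\ref{sec:prelim} fixes notation. The upper bounds are proved in Section~\ref{sec:upper} and the lower bounds in Section~\ref{sec:lower}.

\section{Technical Overview}\label{sec:overview}

\paragraph{Investing at a Rate.}
The algorithm of~\cite{NQR} keeps the \emph{total} investment in each variable proportional to its current influence. It therefore pays for the largest influence that the variable ever has, and bounding this maximum costs a factor of $\log n$. We instead make the \emph{rate} of investment equal to the current influence. The expected spending per unit of time is then at most $\TInf[f]$.

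To measure progress, run an optimal offline algorithm on the same input. By the OSSS inequality, we pay down its bill at a rate at least the amount by which our error exceeds $\eps$. The integral of this excess over time is therefore at most $\opt_\eps$.

\paragraph{A Local Stopping Rule.}
We stop once the conditional error is small \emph{relative to the remaining total influence}. The expected remaining influence is at most $\TInf[f]$, so this causes little error. Until we stop, the spending rate is bounded by a multiple of the conditional error, whose integral we have just bounded. This proves Theorem~\ref{thm:warmup}.

\paragraph{Knowing When to Give Up.}
When $\eps>0$, the benchmark may ignore some arbitrarily expensive inputs. We use simulations to detect that the overall error has come close to $\eps$. A direct estimate takes $1/\eps$ simulations. However, a run with conditional error at most $u$ only needs the mean of the error \emph{truncated at $u$}, and about $u/\eps$ simulations suffice for that.

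We split the range $[\eps,1]$ into $k$ geometric bands, each with its own test. Rounding up to the top of a band costs a factor $\eps^{-1/k}$, and each band contributes about $\eps$ to the error. The number of times we test is unbounded, so we reuse samples and apply a maximal inequality. To guard against an unlucky sample, we also test larger samples at earlier times.

\paragraph{Lower Bounds.}
The hard function reflects these bands. It is an OR of $k+1$ disjoint ANDs, each true with probability $\eps$. Free variables leave term $j$ alive with probability about $\eps^{j/k}$, and the prices of the other variables grow rapidly with $j$. If the later terms were cheap, the benchmark would ignore term $j$. Before paying for term $j$, an online algorithm must therefore check the prices of the later terms. This is about $\eps^{-1/k}$ times more often than the benchmark would ever pay those prices. An algorithm with a much smaller ratio must give up on all $k+1$ terms.

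\section{Preliminaries}\label{sec:prelim}

Inputs are uniform and logarithms are to base two.

\subsection{Boolean Functions}

Following~\cite{NQR}, let $\bias(f)=\min\{\E f,1-\E f\}$. This is the error made by guessing the more likely value of $f$. For a restriction $\pi$, the restricted function is $f_\pi$. Variables fixed by $\pi$ have influence zero on $f_\pi$. For a possibly randomized decision tree $\calA$, let $\error_f(\calA)=\Pr[\calA(x)\ne f(x)]$, and let $q_i(\calA)$ be the probability that it queries $x_i$.

\begin{theorem}[Two-function OSSS inequality, {\cite[Section 3.3]{OSSS}}]\label{thm:osss}
For every $f:\zo^n\to\zo$ and every deterministic decision tree $\calA$ with outputs in $\zo$,
\[
\big|\Cov[(-1)^f,(-1)^{\calA}]\big|\le\sum_i q_i(\calA)\Inf_i[f].
\]
\end{theorem}

We have $\E[(-1)^f(-1)^\calA]=1-2\,\error_f(\calA)$ and $|\E(-1)^f|=1-2\,\bias(f)$. Hence
\begin{equation}\label{eq:cov}
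\bias(f)-\error_f(\calA)\le\tfrac12\Cov[(-1)^f,(-1)^\calA].
\end{equation}
Averaging over coins gives, also for randomized $\calA$, the form used in~\cite{JZ,BLT,NQR}:
\begin{equation}\label{eq:osss}
\bias(f)-\error_f(\calA)\le\sum_i q_i(\calA)\Inf_i[f].
\end{equation}
Next, let $\pi$ be the leaf of a decision tree reached by $x$. Then $\E\,\Inf_i[f_\pi]$ is the probability that $\pi$ leaves $i$ unfixed and $f(x)\neq f(x^{\oplus i})$. Therefore
\begin{equation}\label{eq:leaf}
\E\,\TInf[f_\pi]\le\TInf[f].
\end{equation}

\subsection{Problem Setup}

\begin{definition}[Online priced queries~\cite{NQR}]
An online algorithm knows $f$ and a unit $\beta>0$, but not $x$ or $c$. It holds a vector $\theta$, initially zero, and each step adds $\beta$ to one coordinate. The bit $x_i$ is visible whenever $\theta_i\ge c_i$. The cost of the algorithm is the final value of $\|\theta\|_1$.
\end{definition}

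The algorithm has \emph{error $\delta$} if, for every $c$, it is wrong with probability at most $\delta$ over $x$ and its coins. It has \emph{ratio $\rho$ against $\opt_\eps$} if its expected cost is at most $\rho\cdot\opt_\eps(f,c)+A$ for every $c$, where $A$ does not depend on $c$. All our results hold whether or not the offline benchmark may use randomness.

It is convenient to invest continuously. A \emph{run} on an input $y$ raises its own vector $v$ piecewise linearly from zero. It is shown $y_i$ when $v_i$ reaches the cost of variable $i$, and it \emph{spends} $\|v\|_1$. The next lemma adds rounding to the simulation idea of~\cite{NQR}.

\begin{lemma}\label{lem:sim}
There is a cost vector $\tilde c\le c$, depending only on $c$ and $\beta$, with the following property. An online algorithm can interleave one run on $x$ with any number of runs on inputs of its choice, all under the costs $\tilde c$, while paying at most $\beta n$ more than their total spending.
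\end{lemma}

\begin{proof}
Put $\tilde c_i=\beta\max\{\lceil c_i/\beta\rceil-1,0\}$. Let $V_i$ be the largest value of $v_i$ in any run so far, and maintain $\theta_i=\beta(\lfloor V_i/\beta\rfloor+1)\le V_i+\beta$. Then $\theta_i\ge c_i$ if and only if $V_i\ge\tilde c_i$. So the algorithm learns both $\tilde c_i$ and $x_i$ at the first moment that any run reaches $\tilde c_i$. It can therefore show each run its own $i$th bit exactly when that run reaches $\tilde c_i$.
\end{proof}

The run on $x$ is not shown a bit early just because another run has paid for it. Thus runs on independent inputs are independent.

\section{The Influence Flow Algorithm}\label{sec:upper}

Our general upper bound is the following.

\begin{theorem}\label{thm:formal}
Let $f:\zo^n\to\zo$, $\eps\in[0,1/2]$, $\eta\in(0,1/2]$, and let $k\ge1$ be an integer. Put
\[
\kappa=\Big(1+\frac\eps\eta\Big)^3\cdot\frac{\TInf[f]}{k\,\eta^{1+1/k}}.
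\]
The online algorithm \Main{} (Algorithm~\ref{alg:main}) has error at most $k(\eps+5\eta)$ and expected cost $O(\beta n+\kappa\cdot\opt_\eps)$. The implied constant is absolute.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main} from Theorem~\ref{thm:formal}]
For (a), take $k=\lfloor K\rfloor$ and $\eta=(K-k)\eps/(5k)$.

For (b), take $k=\min\{\lfloor\delta/(6\eps)\rfloor,\lceil\log(1/\delta)\rceil\}$, where the first entry is infinite if $\eps=0$. Take $\eta=\delta/(6k)\ge\eps$. The error is at most $6k\eta=\delta$, and $\kappa\le48\,\eta^{-1/k}\,\TInf[f]/\delta$. Finally,
\[
\eta^{-1/k}=(6k)^{1/k}\delta^{-1/k}\le6\max\{\delta^{-12\eps/\delta},2\}.\qedhere
\]
\end{proof}

In the rest of this section $f$ is nonconstant. Since $\opt_\eps(f,\tilde c)\le\opt_\eps(f,c)$, Lemma~\ref{lem:sim} lets us write $c$ for $\tilde c$ and bound the total spending of continuous runs.

\subsection{Warmup}

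\begin{definition}[Influence flow]
The \emph{flow} on $x$ is the run given by $v(0)=0$ and
\[
\frac{d}{dt}v_i(t)=\Inf_i[f_{\pi_t}],
\]
where $\pi_t$ fixes the variables with $v_i(t)\ge c_i$ to their values in $x$.
\end{definition}

The rates change at most $n$ times. Revealed variables have rate zero, so $v_i(t)\le c_i$ at all times. While $f_{\pi_t}$ is nonconstant some rate is positive, so $f_{\pi_t}$ becomes constant in finite time. Let $\calF_t$ be the history up to time $t$. The flow acts only on revealed bits. Hence, at any stopping time, the current restriction is a leaf of a decision tree, and $x$ is conditionally uniform on the corresponding subcube.

\begin{lemma}\label{lem:key}
For all $\eps,T\ge0$,
\[
\int_0^T\E\,\bias(f_{\pi_t})\,dt\le\eps T+\opt_\eps .
\]
\end{lemma}

\begin{proof}
Let $\calA$ be an $\eps$-error offline algorithm, and let $Q$ be the set of variables it queries on the same input $x$. Given $\calF_t$, substituting $\pi_t$ into $\calA$ gives a decision tree for $f_{\pi_t}$ on a uniform input. By~\eqref{eq:osss},
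\[
\bias(f_{\pi_t})\le\Pr[\calA(x)\ne f(x)\mid\calF_t]+\E\Big[\sum_{i\in Q}\Inf_i[f_{\pi_t}]\;\Big|\;\calF_t\Big].
\]
Taking expectations and integrating gives
\[
\int_0^T\E\,\bias(f_{\pi_t})\,dt\le\eps T+\E\sum_{i\in Q}v_i(T)\le\eps T+\E\sum_{i\in Q}c_i .
\]
Now take the infimum over $\calA$.
\end{proof}

Fix $\gamma>0$. The \emph{$\gamma$-flow} is the flow stopped at the first time $\tau$ with
\begin{equation}\label{eq:stop}
\bias(f_{\pi_\tau})\le\gamma\cdot\frac{\TInf[f_{\pi_\tau}]}{\TInf[f]}.
\end{equation}
Constant restrictions satisfy~\eqref{eq:stop} and there are finitely many inputs, so $\tau$ is bounded. Define
\[
Z_t=\bias(f_{\pi_t})\cdot\mathbf 1\{t<\tau\}\qquad\text{and}\qquad z(t)=\E Z_t .
\]
We call $\int_0^TZ_t\,dt$ the \emph{work} of the $\gamma$-flow up to time $T$.

\begin{lemma}\label{lem:flow}
The $\gamma$-flow has the following properties.
\begin{enumerate}
\item[(i)] On every input, its spending is at most $\TInf[f]/\gamma$ times its work.
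\item[(ii)] $Z_t$ is a supermartingale, and so is $\min\{Z_t,u\}$ for each $u>0$. In particular, $z$ is nonincreasing. Moreover, $\int_0^Tz(t)\,dt\le\eps T+\opt_\eps$.
\item[(iii)] Let $\sigma$ be a stopping time, possibly using independent randomness. Halting at time $\min\{\sigma,\tau\}$ and guessing the more likely value of the restricted function has error at most $\gamma+\E Z_\sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $t<\tau$, the spending rate is $\TInf[f_{\pi_t}]<(\TInf[f]/\gamma)Z_t$. This gives (i).

The process $\bias(f_{\pi_t})$ is a concave function of the martingale $\E[f(x)\mid\calF_t]$, so it is a nonnegative supermartingale. Setting it to zero from a stopping time onward preserves this property. So does applying the concave nondecreasing map $\min\{\cdot,u\}$. The integral bound follows from Lemma~\ref{lem:key}. This gives (ii).

The error in (iii) is $\E\,\bias(f_{\pi_{\min\{\sigma,\tau\}}})\le\E\,\bias(f_{\pi_\tau})+\E Z_\sigma$. The first term is at most $\gamma$ by~\eqref{eq:stop} and~\eqref{eq:leaf}.
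\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:warmup}]
Run the $\delta$-flow until it stops, and guess. By (iii) with $\sigma=\tau$, the error is at most $\delta$. By (ii) with $\eps=0$, the expected work is at most $\opt_0$. Apply (i) and Lemma~\ref{lem:sim}.
\end{proof}

\begin{remark}
Suppose the algorithm is told a positive number $B\ge\opt_\eps$, and nothing else about the prices. Running the plain flow until time $B/\eta$ has error at most $\eps+\eta$, by Lemma~\ref{lem:key} and the monotonicity of $\E\,\bias(f_{\pi_t})$. By~\eqref{eq:leaf}, it spends at most $B\cdot\TInf[f]/\eta$ in expectation. The extra exponent $1/\lfloor K\rfloor$ in Theorems~\ref{thm:lower} and~\ref{thm:main} is therefore caused by not knowing the scale of $\opt_\eps$.
\end{remark}

\subsection{Deciding When to Give Up}

From now on all runs are $\gamma$-flows with $\gamma=k\eta$. We write $Z_t(y)$ for the process on an input $y$, and $Z_t$ for $Z_t(x)$. For $0\le j\le k$ and integers $s\ge0$, set
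\[
\alpha=\eps+2\eta,\qquad R=\eta^{-1/k},\qquad u_j=\eta R^j,\qquad m_j=\Big\lceil\frac{100\,u_j\alpha}{\eta^2}\Big\rceil,\qquad t_s=\frac{4^s\beta}{\kappa}.
\]
Thus $u_0=\eta$ and $u_k=1$. The times $t_s$ are called \emph{checkpoints}.

For $1\le j\le k$ and $g\ge0$, the \emph{pool} $P_{j,g}$ is a list of $2^gm_j$ independent uniform inputs. Pools are independent of each other and of $x$. Each pool is drawn when first needed and is then reused. Let
\[
Y_{j,g}(t)=\frac1{|P_{j,g}|}\sum_{y\in P_{j,g}}\min\{Z_t(y),u_j\},
\qquad z_j(t)=\E\min\{Z_t,u_j\}.
\]

\begin{algorithm}[ht]
\caption{The \Main{} Algorithm}\label{alg:main}
\medskip
\textbf{Input:} A function $f$ and parameters $\eps,\eta,k$.\qquad\textbf{Output:} A bit.

\medskip
$\Main$: For stages $s=0,1,2,\dots$:
\begin{enumerate}
\item Advance the $\gamma$-flow on $x$ to time $t_s$. If $Z_{t_s}\le\eta$, halt.
\item Let $j$ satisfy $u_{j-1}<Z_{t_s}\le u_j$.
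\item Call $\Test(j,g,t_{s-g})$ for $g=0,\dots,s$. If any call accepts, halt.
\end{enumerate}
On halting, output the more likely value of $f$ under the restriction held by the run on $x$.

\medskip
$\Test(j,g,t)$:
\begin{enumerate}
\item Run the $\gamma$-flow from time $0$ to time $t$ on each input of $P_{j,g}$. If the total work of these runs is about to exceed $16\,\alpha t\,|P_{j,g}|$, abort and reject.
\item Accept if and only if $Y_{j,g}(t)\le\alpha$.
\end{enumerate}
\end{algorithm}

The next two lemmas show that late tests usually accept and that early acceptance causes little error.

\begin{lemma}\label{lem:late}
If $t>0$ and $t\ge\opt_\eps/\eta$, then $\Test(j,g,t)$ rejects with probability at most $1/8$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:flow}(ii),
\begin{equation}\label{eq:late}
z(t)\le\frac1t\int_0^tz(t')\,dt'\le\eps+\eta=\alpha-\eta .
\end{equation}
By Markov's inequality, the test aborts with probability at most $1/16$. The variable $Y_{j,g}(t)$ has mean at most $\alpha-\eta$ and variance at most $u_j\alpha/m_j\le\eta^2/100$. By Chebyshev's inequality, it exceeds $\alpha$ with probability at most $1/100$.
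\end{proof}

\begin{lemma}\label{lem:early}
Let $\sigma_j$ be the first checkpoint $t$ at which $Y_{j,g}(t)\le\alpha$ for some $g\ge0$. Then $\E\,z_j(\sigma_j)\le\alpha+\eta$.
\end{lemma}

\begin{proof}
Since $\tau$ is bounded, $\sigma_j$ is finite and the nonincreasing function $z_j$ is eventually zero. Write $u=u_j$ and fix $a>0$. If no checkpoint has $z_j(t)>\alpha+a$, the event $z_j(\sigma_j)>\alpha+a$ is empty. Otherwise let $T$ be the last such checkpoint, so that this event is $\sigma_j\le T$.

Consider one pool, of size $N=2^gm_j$, and put $\lambda=a/(\alpha+a)$. The process $S_t=NY_{j,g}(t)/u$ is a sum of independent $[0,1]$-valued supermartingales. Hence $e^{-\lambda S_t}$ is a submartingale. For $\xi\in[0,1]$ we have $e^{-\lambda\xi}\le1-(\lambda-\lambda^2/2)\xi$. Doob's maximal inequality over the checkpoints $t\le T$ now gives
\begin{align*}
\Pr\Big[\min_{t\le T}Y_{j,g}(t)\le\alpha\Big]
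&\le e^{\lambda N\alpha/u}\,\E e^{-\lambda S_T}
\le\exp\Big(\frac Nu\big(\lambda\alpha-(\lambda-\lambda^2/2)(\alpha+a)\big)\Big)\\
&=\exp\Big(-\frac{Na^2}{2u(\alpha+a)}\Big)
\le e^{-Na^2/(4u\alpha)}+e^{-Na/(4u)} .
\end{align*}
Since $\alpha\ge2\eta$, the integral of the last expression over $a>0$ is
\[
\sqrt{\frac{\pi u\alpha}N}+\frac{4u}N\le\eta\Big(\frac{\sqrt\pi}{10}\,2^{-g/2}+\frac1{50}\,2^{-g}\Big).
\]
These bounds sum to less than $\eta$ over $g\ge0$. A union bound over $g$ therefore yields
\[
\E\,z_j(\sigma_j)\le\alpha+\int_0^\infty\Pr[z_j(\sigma_j)>\alpha+a]\,da\le\alpha+\eta.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:formal}}

\paragraph{Bounding the Error.}
Let $\sigma$ be the checkpoint at which the algorithm halts. If it halts in Step~1, then $Z_\sigma\le\eta$. If it halts in Step~3 with index $j$, then $Z_\sigma\le u_j$ and $\sigma\ge\sigma_j$. In both cases,
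\[
Z_\sigma\le\eta+\sum_{j=1}^k\min\{Z_{\max\{\sigma,\sigma_j\}},u_j\}.
\]
Condition on all the pools. Then $\sigma_j$ is a constant, and $\max\{\sigma,\sigma_j\}$ is a bounded stopping time for the run on $x$. By optional stopping, the $j$th summand has conditional expectation at most $z_j(\sigma_j)$. Lemma~\ref{lem:early} gives $\E Z_\sigma\le\eta+k(\alpha+\eta)$. By Lemma~\ref{lem:flow}(iii), the error is at most
\[
k\eta+\eta+k(\eps+3\eta)\le k(\eps+5\eta).
\]

\paragraph{Bounding the Cost.}
Let $s^*$ be the least $s$ with $t_s\ge\opt_\eps/\eta$, so that $t_{s^*}\le t_0+4\,\opt_\eps/\eta$. We claim that, \emph{for every fixed $x$}, stage $s$ is reached with probability at most
\[
p_s=\min\{1,8^{s^*-s}\}.
\]
Indeed, let $s>s^*$. The index $j$ used at stage $s-1$ is determined by $x$. To reach stage $s$, the tests with $g=0,\dots,s-1-s^*$ at stage $s-1$ must all reject. These $s-s^*$ tests use independent pools, and Lemma~\ref{lem:late} applies to each of them.

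Charge to stage $s$ the work of its tests and the work of the run on $x$ during $[t_s,t_{s+1}]$. If tests are called, then $m_j\le101u_j\alpha/\eta^2$ and $u_j<RZ_{t_s}$. Their work is thus at most
\[
\sum_{g\ge0}16\alpha\cdot4^{-g}t_s\cdot2^gm_j=32\,\alpha m_jt_s=O(R\alpha^2/\eta^2)\cdot t_sZ_{t_s}.
\]
The run on $x$ does work at most $\int_{t_s}^{t_{s+1}}Z_t\,dt$, which has mean at most $3t_sz(t_s)$. Both bounds are functions of $x$ alone. The claim therefore shows that the expected total work is at most
\begin{equation}\label{eq:work}
t_0+O(R\alpha^2/\eta^2)\sum_{s\ge0}p_st_sz(t_s).
\end{equation}
Since $z$ is nonincreasing, $t_sz(t_s)\le\frac43\int_{t_s/4}^{t_s}z(t)\,dt$. Using~\eqref{eq:late}, we get
\[
\sum_{s\le s^*}t_sz(t_s)\le\frac43\int_0^{t_{s^*}}z(t)\,dt\le\frac43\alpha t_{s^*},
\qquad
\sum_{s>s^*}p_st_sz(t_s)\le\alpha t_{s^*}\sum_{i\ge1}\frac{4^i}{8^i}=\alpha t_{s^*}.
\]
Hence~\eqref{eq:work} is $O(R\alpha^3/\eta^3)\cdot(\opt_\eps+t_0)$. By Lemma~\ref{lem:flow}(i), the expected total spending is at most $\TInf[f]/(k\eta)$ times this, which is $O(\kappa\cdot\opt_\eps+\beta)$. Lemma~\ref{lem:sim} adds $\beta n$ and completes the proof.\qed

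\begin{remark}[Running time]\label{rem:time}
Stage $s$ starts at most $2^{s+1}m_k$ runs, so the expected number of runs is $O(2^{s^*}m_k)$. Each run needs the mean and the influences of at most $n+1$ restrictions. The expected number of these evaluations, and of investment steps, is therefore polynomial in $n$, $1/\eta$, and $1+\opt_\eps/\beta$.
\end{remark}

\subsection{Better Rates for Functions of Large Influence}

Influences entered our analysis only through~\eqref{eq:osss} and~\eqref{eq:leaf}. The following lemma supplies other rates with the same two properties. Its variance estimate is essentially the one in~\cite[Section 3]{BSW}.

\begin{lemma}\label{lem:rates}
For every $h:\zo^m\to\zo$ there is $r\in\mathbb R_{\ge0}^m$ with $\|r\|_1\le\sqrt m$ such that every randomized decision tree $\calA$ satisfies $\bias(h)-\error_h(\calA)\le\sum_iq_i(\calA)r_i$.
\end{lemma}

\begin{proof}
Given $\calA$, let $H(x)$ be the average of $(-1)^{\calA(x)}$ over its coins. Let $\calA_1,\calA_2$ be deterministic trees drawn independently from $\calA$. A tree must query every variable that is pivotal for its output, so $\Inf_i[\calA_2]\le q_i(\calA_2)$. By Theorem~\ref{thm:osss},
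\[
\mathrm{Var}[H]=\E\,\Cov[(-1)^{\calA_1},(-1)^{\calA_2}]\le\sum_iq_i(\calA)^2 .
\]
By~\eqref{eq:cov} and Cauchy--Schwarz, $\bias(h)-\error_h(\calA)\le\sqrt m\max_iq_i(\calA)$.

Consider the finite game in which one player picks $i$, the other picks a deterministic tree $\calA$, and the first player receives $\sqrt m\,q_i(\calA)-\bias(h)+\error_h(\calA)$. We have shown that every distribution over trees has a response with nonnegative payoff. By the minimax theorem, some distribution $p$ over indices has nonnegative payoff against every tree. Take $r=\sqrt m\,p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sqrt}]
Suppose $\TInf[f]>\sqrt n$. For each $\pi$, apply Lemma~\ref{lem:rates} to $f_\pi$ on its unfixed variables, and extend by zeros to obtain a vector $r(\pi)$. Throughout this section replace $\Inf_i[f_\pi]$ by $r_i(\pi)$, the spending rate $\TInf[f_\pi]$ by $\|r(\pi)\|_1$, and the parameter $\TInf[f]$ by $\sqrt n$. The lemma gives the analogues of~\eqref{eq:osss} and~\eqref{eq:leaf}. Applied to a zero-error tree, it also shows that $r(\pi)\ne0$ when $f_\pi$ is nonconstant, so the flow terminates. The proofs are otherwise unchanged.
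\end{proof}

\section{Limits of Online Strategies: Proof of Theorem~\ref{thm:lower}}\label{sec:lower}

Let $f=\Tribes_{N,w}$ be the OR of $N$ ANDs, called \emph{terms}, on disjoint sets of $w$ variables. Put $\mu=N2^{-w}$. Each variable has influence $2^{1-w}(1-2^{-w})^{N-1}$. Hence, when $\mu\le1/2$,
\begin{equation}\label{eq:tribes}
\mu-\mu^2/2\le\Pr[f=1]=\bias(f)\le\mu
\qquad\text{and}\qquad
w\mu\le\TInf[f]\le2w\mu .
\end{equation}
The costs in~\cite{NQR} are random permutations. We use exponential costs, whose lack of memory shortens the analysis.

\begin{lemma}\label{lem:and}
Suppose $r$ variables have independent exponential costs of mean $\lambda$. An offline algorithm can compute their AND without error at expected cost at most $8\lambda/r$, averaged over costs and inputs.
\end{lemma}

\begin{proof}
Query the variables in increasing order of cost until a zero appears. For $0\le l<r$, the gap between the $l$th and $(l+1)$st smallest costs has mean $\lambda/(r-l)\le(l+1)\lambda/r$, where the $0$th cost is zero. This gap is paid once for each query after the first $l$. For any fixed costs, the expected number of such queries is at most $2^{1-l}$. Finally, $\sum_{l\ge0}(l+1)2^{1-l}=8$.
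\end{proof}

\subsection{Warmup: The Zero-Error Benchmark}

\begin{proposition}\label{prop:A}
Let $\delta\in(0,1/8]$, let $w\ge\log(1/\delta)$ be an integer, and let $N=\lceil2\delta2^w\rceil$. Every $\delta$-error online algorithm for $\Tribes_{N,w}$ has ratio at least $w/64$ against $\opt_0$.
\end{proposition}

\begin{proof}
Here $\mu\in[2\delta,3\delta]$, so $\bias(f)-\delta\ge\mu/4$ by~\eqref{eq:tribes}. For each fixed $c$, the algorithm is a randomized decision tree. Every influence is at most $2^{1-w}$, so by~\eqref{eq:osss} it reveals at least $N/8$ variables in expectation.

Draw all costs independently from the exponential distribution of mean $\lambda$. Given the past, a step reveals a new variable with probability at most $1-e^{-\beta/\lambda}\le\beta/\lambda$. The expected cost is therefore at least $\lambda N/8$. On the other hand, Lemma~\ref{lem:and} gives $\E\,\opt_0\le8\lambda N/w$. Letting $\lambda\to\infty$ makes the additive term negligible.
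\end{proof}

\subsection{A Lower Bound against Benchmarks That Err}

\begin{proposition}\label{prop:B}
Let $k,d,w$ be positive integers with $r:=w-kd\ge2$. Let $f=\Tribes_{k+1,w}$, $\mu=(k+1)2^{-w}$, and $\eps\ge2^{-w}$. If a $\delta$-error online algorithm for $f$ has ratio $\rho$ against $\opt_\eps$, then
\[
\rho\ge\frac{r2^d}{100}\Big(1-\frac\mu2-\frac\delta\mu\Big).
\]
\end{proposition}

\begin{proof}
Note that $\mu\le1/2$, because $w\ge k+2$. Number the terms $0,\dots,k$. Call the first $jd$ variables of term $j$ \emph{free}, and its other $w-jd\ge r$ variables \emph{priced}. Let $M$ be a large integer and put $\lambda_j=\beta M^{2j+1}$. Below, $o(1)$ refers to $M\to\infty$.

In the cost vector $c^*$, free variables cost $0$ and the priced variables of term $j$ cost $M\lambda_j$. Let $E_j$ be the event that the algorithm spends at least $\lambda_j$ under $c^*$. We show first that $E_j$ is unlikely, and then that this forces a large error.

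\medskip\noindent\emph{Step 1: $E_j$ is unlikely.}
Form $c^{(j)}$ from $c^*$ by giving the priced variables of all terms $l>j$ independent exponential costs of mean $\lambda_j$. An offline algorithm can ignore term $j$ and output the OR of the other terms, reading free variables first. Its error is at most $2^{-w}\le\eps$. The terms $l<j$ cost at most $n\lambda_j/M$ in total. A term $l>j$ survives its free variables with probability $2^{-ld}$. So Lemma~\ref{lem:and} gives
\[
\E\,\opt_\eps(f,c^{(j)})\le\frac{n\lambda_j}M+\sum_{l>j}2^{-ld}\cdot\frac{8\lambda_j}r
\le\lambda_j\Big(\frac{16\cdot2^{-jd}}{r2^d}+o(1)\Big).
\]

Fix an input and coins for which $E_j$ occurs. Let $\theta$ be the investment vector under $c^*$ after exactly $\lambda_j/\beta$ steps. At that point no priced variable of a term $l\ge j$ has been revealed. With probability at least $e^{-\|\theta\|_1/\lambda_j}=1/e$, every redrawn cost exceeds its coordinate of $\theta$. In that case the algorithm takes the same steps under $c^{(j)}$, and so it spends at least $\lambda_j$. Its expected cost under $c^{(j)}$ is thus at least $\lambda_j\Pr[E_j]/e$. Comparing the two bounds,
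\begin{equation}\label{eq:Ej}
\Pr[E_j]\le\frac{16e\rho}{r2^d}\,2^{-jd}+o(1).
\end{equation}

\medskip\noindent\emph{Step 2: the error under $c^*$ is large.}
Let $D$ be the event that the algorithm outputs $1$ under $c^*$. Both $E_j$ and $D\setminus E_j$ are decided before any priced variable of term $j$ is revealed. Each is therefore independent of those variables, which are all equal to $1$ with probability $2^{jd-w}$. Hence
\[
\Pr[D\text{ and term }j\text{ is true}]\le2^{jd-w}\big(\Pr[E_j]+\Pr[D]\big).
\]
Sum over $j$, using~\eqref{eq:Ej} and $\sum_{j=0}^k2^{jd-w}\le2^{1-r}\le1/2$. This gives
\[
\Pr[D\text{ and }f=1]\le\frac{16e\rho\mu}{r2^d}+\frac12\Pr[D]+o(1).
\]
Together with~\eqref{eq:tribes}, we obtain
\[
\delta\ge\Pr[f=1]+\Pr[D]-2\Pr[D\text{ and }f=1]\ge\mu-\frac{\mu^2}2-\frac{32e\rho\mu}{r2^d}-o(1).
\]
Let $M\to\infty$ and rearrange, using $32e<100$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:lower}}

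\paragraph{Part (a).}
The function in Proposition~\ref{prop:A} has $2w\delta\le\TInf[f]\le6w\delta$ by~\eqref{eq:tribes}. The ratio is therefore at least $w/64\ge\TInf[f]/(384\delta)$.

\paragraph{Part (b).}
The case $\eps=0$ is part (a). For $\eps>0$, set
\[
w=\lceil\log(1/\eps)\rceil\ge6,\qquad k=\lceil2\delta2^w\rceil-1\ge1,\qquad d=\lfloor w/(2k)\rfloor,
\]
and let $f=\Tribes_{k+1,w}$. Then $\mu\in[2\delta,3\delta]$ and $\TInf[f]\le6w\delta$. Also $k\le4\delta/\eps$, so
\[
2^d\ge\tfrac12\,2^{w\eps/(8\delta)}\ge\tfrac12\,\delta^{-\eps/(8\delta)}.
\]
If $d\ge1$, Proposition~\ref{prop:B} applies with $r\ge w/2$ and gives $\rho\ge w2^d/800$. If $d=0$, the same bound follows from Proposition~\ref{prop:A}, because $\opt_\eps\le\opt_0$. In both cases $\rho=\Omega(\TInf[f]/\delta^{1+\eps/(8\delta)})$.

\paragraph{Part (c).}
Let $k=\lfloor K\rfloor$, $\eps=2^{-w}$, $\delta=K\eps$, and $d=\lfloor(w-2)/k\rfloor$. Then $\delta/\mu=K/(k+1)<1$, and $\mu\to0$ as $w\to\infty$. For large $w$, Proposition~\ref{prop:B} gives $\rho=\Omega_K(\eps^{-1/k})$. Since $\TInf[f]\le2(k+1)\,\eps\log(1/\eps)$, the claimed bound follows.\qed

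\end{document}
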